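# Nonlinear Scattering Without Loss of Derivatives at the Big Bang of Gowdy Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the finite regularity scattering problem at the big bang for $T^3$-Gowdy vacuum spacetimes of low velocity, with no smallness assumption. For every $s>1$, the map from Cauchy data in $H^s\times H^{s-1}$ to asymptotic data is a homeomorphism from an open set onto an explicit space. The Kasner exponents lie in $H^{s-1/2}$, one datum requires a logarithmic renormalization, and the other two lie in Sobolev spaces whose order depends on the solution. The range $s>1$ is optimal. As an application, we describe an open and dense set of $H^s$ solutions, spikes included, and show that Ringström's generic set is open in the $H^s$ topology exactly when $s\ge2$.

## 1 Introduction

A quiescent big bang singularity carries asymptotic data, which should determine the spacetime. The scattering problem asks exactly which asymptotic data correspond to Cauchy data of a given Sobolev regularity. Li [L] answered this for the wave equation and the linearized Einstein–scalar field system on Kasner spacetimes, as a first step towards the nonlinear problem. Here we solve the nonlinear problem for the vacuum equations in Gowdy symmetry.

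**Gowdy spacetimes.** Let $\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z$ and $t=e^{-\tau}\in(0,1]$. For the metric
$$g=t^{-1/2}e^{-\Lambda/2}(-dt^2+d\theta^2)+t\big(e^P(dx+Q\,dy)^2+e^{-P}dy^2\big),$$
the vacuum equations reduce to
$$P_{\tau\tau}-t^2P_{\theta\theta}=e^{2P}(Q_\tau^2-t^2Q_\theta^2),\qquad \partial_\tau(e^{2P}Q_\tau)=t^2\partial_\theta(e^{2P}Q_\theta).\tag{1.1}$$
The function $\Lambda$ is recovered by integration, provided the conserved quantity $\mathcal J=\int(P_\tau P_\theta+e^{2P}Q_\tau Q_\theta)\,d\theta$ vanishes. We pose Cauchy data $(P,P_\tau,Q,Q_\tau)$ at $t=1$ in $\mathcal D^s=(H^s\times H^{s-1})^2$. The *asymptotic data* $\mathfrak a=(v,\phi,q,r)$ are the limits as $t\to0$
$$P_\tau\to v,\qquad P-v\tau\to\phi,\qquad Q\to q,\qquad e^{2P}Q_\tau\to r.\tag{1.2}$$
The *velocity* $v$ determines the Kasner exponents.

**The smooth theory.** A solution has a *smooth expansion* on an interval if (1.2) holds there in $C^\infty$, with $0<v<1$. The system (1.1) is preserved by the inversion
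$$\mathrm{Inv}(P,Q)=\Big(P+\log(Q^2+e^{-2P}),\ \frac{Q}{Q^2+e^{-2P}}\Big).$$
Locally in $\theta$, it is also preserved by the Gowdy-to-Ernst map $\mathrm{GE}(P,Q)=(\tau-P,Q_1)$, where $Q_{1\tau}=-t^2e^{2P}Q_\theta$ and $Q_{1\theta}=-e^{2P}Q_\tau$.

Ringström's generic set $\mathcal G$ consists of the smooth solutions for which every $\theta_0$ is of one of the following types:

- $(P,Q)$ has a smooth expansion near $\theta_0$;
- $\mathrm{Inv}(P,Q)$ or $\mathrm{Inv}\,\mathrm{GE}(P,Q)$ has one, with $q(\theta_0)=0\neq q_\theta(\theta_0)$.

Points of the second type are the nondegenerate false and true *spikes*, see [RW]. We use three published results.

- **(A)** [Re] All smooth $(v,\phi,q,r)$ with $0<v<1$ are attained by a smooth solution with a smooth expansion on $\mathbb T$.
- **(B)** [R1] If a smooth solution satisfies $\lim_{t\to0}P_\tau(t,\theta_0)\in(0,1)$, then it has a smooth expansion near $\theta_0$.
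- **(C)** [R2] The set $\mathcal G$ is $C^\infty$-dense among smooth solutions, and $\mathcal G\cap\{\mathcal J=0\}$ is $C^\infty$-dense among those with $\mathcal J=0$.

**The main results.** We work with the frame components
$$X=(A,B,C,E)=(P_\tau,\ tP_\theta,\ e^PQ_\tau,\ te^PQ_\theta).$$

**Definition 1.1.** A solution has *low velocity* if there are $\rho>\frac12$, $\gamma>0$ and $v\in H^\rho$ with $0<v<1$ such that
$$\big\|\langle D\rangle^\rho\langle tD\rangle^{-1/2}\big(X(t)-(v,0,0,0)\big)\big\|_{L^2}=O(t^\gamma).$$
We denote by $\mathcal U^s\subset\mathcal D^s$ the set of data of such solutions.

This condition does not involve $s$. By (B), it holds for every smooth solution with $0<\lim P_\tau<1$ on $\mathbb T$.

Let $f=\sum_\lambda f_\lambda$, $\lambda=1,2,4,\dots$, be the Littlewood–Paley decomposition. For a function $w(\theta)$ we set $\|f\|_{H^{w}}^2=\sum_\lambda\|\lambda^{w}f_\lambda\|_{L^2}^2$.

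**Definition 1.2.** Let $\sigma=s-\frac12$. The space $\mathcal A^s$ consists of all $\mathfrak a=(v,\phi,q,r)$ with $0<v<1$ and
$$v\in H^\sigma,\qquad \mathfrak p:=\phi+(\log\langle D\rangle)v\in H^\sigma,\qquad q\in H^{\sigma+v},\qquad r\in H^{\sigma-v}.$$
We give it the metric induced by the injection
$$\mathfrak a\mapsto\big(v,\ \mathfrak p,\ (\lambda^{\sigma+v}q_\lambda)_\lambda,\ (\lambda^{\sigma-v}r_\lambda)_\lambda\big)\in(H^\sigma)^2\times(\ell^2L^2)^2.$$

**Theorem 1.1 (Scattering).** *Let $s>1$.*

1. *The set $\mathcal U^s$ is open in $\mathcal D^s$. For data in $\mathcal U^s$, the limits (1.2) exist in $H^{-1}$.*
2. *The scattering map $\mathcal S$, which takes Cauchy data to $\mathfrak a$, is a homeomorphism from $\mathcal U^s$ onto $\mathcal A^s$. For each $\delta>0$, the map $\mathcal S^{-1}$ takes bounded subsets of $\mathcal A^s\cap\{\delta\le v\le1-\delta\}$ to bounded subsets of $\mathcal D^s$.*
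3. *We have $\mathcal J=\langle v,\phi_\theta\rangle+\langle r,q_\theta\rangle$. Hence $\mathcal S$ restricts to a homeomorphism between the data that satisfy the constraint.*

**Theorem 1.2 (Generic solutions).** *Let $s>1$.*

1. *There is an open and dense set $\mathcal G^s\subset\mathcal D^s$ with the following property. For each solution in $\mathcal G^s$ and each $\theta_0$, one of $(P,Q)$, $\mathrm{Inv}(P,Q)$, $\mathrm{Inv}\,\mathrm{GE}(P,Q)$ coincides with a solution from $\mathcal U^s$ on a set $(0,T]\times I$, where $I$ is a neighborhood of $\theta_0$.*
2. *Among smooth data, $\mathcal G$ is open in the topology of $\mathcal D^s$ if and only if $s\ge2$.*

*Both statements also hold within $\{\mathcal J=0\}$.*

**Remark 1.1.** Since $\mathcal S$ is onto, none of the orders in Definition 1.2 can be improved, and $\phi$ itself need not lie in $H^\sigma$.

Theorem 1.1 fails for $s=1$. Take smooth $w_n$ of mean zero with $\max w_n=1$ and $\|w_n\|_{H^{1/2}}\to0$. The solutions $P=\frac\tau2-\frac\pi2Y_0(t|D|)w_n$, $Q=0$ have velocity $\frac12+w_n$. Since $Y_0(z),Y_0'(z)=O(z^{-1/2})$ for $z\ge1$, their data converge in $\mathcal D^1$ to those of $P=\tau/2$. So $\mathcal U^1$ is not open.

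**Earlier work.** Solutions with prescribed asymptotics were constructed in [KR, Re], and in Sobolev spaces with a loss of derivatives in [BL]. The opposite direction is treated in [R1, R2], where $\mathcal G$ is shown to be open in $C^2\times C^1$. Without symmetry, we refer to [FL] for constructions from the singularity and to [FRS, FGR] for its formation from Cauchy data. These results do not match the regularity of the two kinds of data.

The closest work is [L], where the half derivative, the logarithmic correction and the dependence of the orders on the Kasner exponents all appear for linear equations on a homogeneous background. To our knowledge, Theorem 1.1 is the first such correspondence at a big bang for a nonlinear system. The problem without symmetry is not addressed here.

Our method comes from Cicortas's work on asymptotically de Sitter spacetimes [C1, C2]. There, each frequency $\lambda$ is estimated separately for $t\lambda\lesssim1$ and for $t\lambda\gtrsim1$, the half derivative is read off from Bessel asymptotics, and the free datum is renormalized by $\log\nabla$ of the logarithmic coefficient. We also use paraproducts [B, M], frequency envelopes [T], and the null form estimate for one-dimensional wave maps (see [KT]).

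### 1.1 Outline of the proof

#### 1.1.1 A toy problem on Kasner

Linearize (1.1) around $P=v\tau$, $Q=0$, with $v$ constant, and put $z=t\lambda$. The perturbation of $P$ solves Bessel's equation of order $0$, and that of $e^PQ$ solves Bessel's equation of order $v$. For $z\ge1$, all components of $X_\lambda$ scale like $z^{1/2}$. For $z\le1$,
$$P_\lambda\approx v_\lambda\log(1/z)+\mathfrak p_\lambda,\qquad C_\lambda\approx z^v\lambda^{-v}r_\lambda,\qquad E_\lambda\approx z^{1-v}\lambda^{v-1}\partial_\theta q_\lambda.$$
Matching the two regimes at $z=1$ gives Definition 1.2.

#### 1.1.2 The nonlinear problem

For (1.1), the order of the Bessel equation is a rough function of $\theta$, and it is part of the unknown.

In the high frequency regime, a corrected energy shows that the rate $z^{1/2}$ does not depend on this order. The null structure makes the remaining terms small for all $s>1$.

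In the low frequency regime, the rates $z^{v}$ and $z^{1-v}$ vary from point to point, and we avoid propagating them. Towards the singularity we prove only a small uniform rate $z^\kappa$. Away from the singularity we use two conservation laws, which give a Volterra system that closes with the same rate. The variable orders enter only when the asymptotic data are read off or inserted.

### 1.2 Outline of the paper

Section 2 collects the harmonic analysis. Section 3 treats the Cauchy problem and the high frequency regime. Sections 4 and 5 contain the estimates towards and away from the singularity. The theorems are proved in Section 6.

## 2 Littlewood–Paley Theory

Fix an even smooth cutoff $\chi$, nonincreasing in $|\xi|$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set $S_\mu=\chi(D/\mu)$, $\Delta_1=S_1$, $\Delta_\lambda=S_\lambda-S_{\lambda/2}$ and $f_\lambda=\Delta_\lambda f$.

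Fix parameters $\frac12<\rho\le\Sigma$, $0<\delta<\frac1{10}$ and $0<10\kappa\le\min(\delta,\rho-\frac12)$. An *envelope* is a sequence $c$ with
$$c_1=1,\qquad 2^{-\Sigma}\le c_{2\lambda}/c_\lambda\le2^{-\rho}.$$
In particular $\lambda^{1/2}c_\lambda\le\lambda^{-10\kappa}$.

**Notation.** We write $\|\cdot\|$ for the $L^2(\mathbb T)$ norm, $z=t\lambda$, and $m(z)=\max(z^\kappa,z^{1/2})$. Implicit constants may depend on $\rho,\Sigma,\delta,\kappa$ and on any quantities indicated. They never depend on the envelope. We set
$$\|f\|_c=\sup_\lambda\frac{\|f_\lambda\|}{c_\lambda},\qquad \|f\|_{c,w}=\sup_\lambda\frac{\|\lambda^{-w}f_\lambda\|}{c_\lambda},\qquad |f|_t=\sup_\lambda\frac{\|f_\lambda\|}{c_\lambda m(t\lambda)}.$$
Then $\|f\|_{C^\kappa}\lesssim\|f\|_c$ and $\|f\|\lesssim t^\kappa|f|_t$.

### 2.1 Bounds for commutators and products

**Lemma 2.1.** *Suppose $2^\kappa\le m_{2\lambda}/m_\lambda\le2$ and $\|f_\lambda\|\le c_\lambda m_\lambda$ for all $\lambda$. Then*
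$$\|[\Delta_\lambda,g]f\|\lesssim\lambda^{-\kappa}c_\lambda m_\lambda\|g\|_c.$$
*For smooth $g$, the left side is $\lesssim_g\lambda^{-1}c_\lambda m_\lambda$. In particular, $|gf|_t\lesssim\|g\|_c|f|_t$.*

*Proof.* Let $\|g\|_c=1$, and write $g=g'+g''$ with $g'=\sum_{\mu\le\lambda/16}g_\mu$. The commutator with $g'$ involves only the $f_\mu$ with $\mu\sim\lambda$. Its operator norm on $L^2$ is $\lesssim\lambda^{-1}\|g'_\theta\|_\infty\lesssim\lambda^{-\kappa}$. We also have $\|g''\|_\infty\lesssim\lambda^{-\kappa}$, which bounds $g''f_\lambda$. Finally, Bernstein's inequality gives
$$\|\Delta_\lambda(g''f)\|\lesssim c_\lambda\sum_{\mu\lesssim\lambda}\mu^{1/2}c_\mu m_\mu+\lambda^{1/2}\sum_{\mu\gtrsim\lambda}c_\mu^2m_\mu\lesssim\lambda^{-\kappa}c_\lambda m_\lambda.$$
The first sum is bounded using $m_\mu\lesssim(\mu/\lambda)^\kappa m_\lambda$, and the second using $2\rho>1$. For smooth $g$, the function $g'_\theta$ is bounded and $g''$ is $O(\lambda^{-\infty})$. ∎

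**Lemma 2.2.** *The norm $\|\cdot\|_c$ satisfies $\|gh\|_c\lesssim\|g\|_c\|h\|_c$. There is $k=k(\Sigma)$ such that, if $\zeta$ is smooth and $h\le y_0$ on $\operatorname{supp}\zeta$, then*
$$\|\zeta e^h\|_c\lesssim_\zeta e^{y_0}(1+\|h\|_c)^{k+1}.$$

*Proof.* The product $\Delta_\lambda(g_\mu h_\nu)$ vanishes unless $\max(\mu,\nu)\ge\lambda/8$. Placing the lower frequency in $L^\infty$ gives the first claim.

For the second, write $\zeta e^h=e^{y_0}\zeta F(h)$, where $F(y)=e^{y-y_0}$ for $y\le y_0$ and the derivatives of $F$ are bounded independently of $y_0$. Then
$$F(h)=F(h_1)+\sum_{\mu\ge2}h_\mu\int_0^1F'(S_{\mu/2}h+yh_\mu)\,dy.$$
Fix an integer $k>\Sigma$. For $j=0$ and $j=k$, the term with index $\mu$ has $H^j$ norm $\lesssim\mu^jc_\mu(1+\|h\|_c)^{k+1}$. We conclude using $\sum_\mu c_\mu\min(1,\mu/\lambda)^k\lesssim c_\lambda$. ∎

Let $L_\pm=\partial_\tau\mp t\partial_\theta=-t(\partial_t\pm\partial_\theta)$. On a compact interval $I\subset(0,1]$, put
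$$\|f\|_{k,\pm}=\sup_I\|f\|_{H^k}+\int_I\|L_\pm f\|_{H^k}\frac{dt}t.$$
For real $k\ge0$ we have the null form estimate
$$\int_I\|fg\|_{H^k}\frac{dt}t\lesssim_k\frac{|I|^{1/2}}{\min I}\big(\|f\|_{k,+}\|g\|_{0,-}+\|f\|_{0,+}\|g\|_{k,-}\big).\tag{2.1}$$
Indeed, for free waves $f_0(\theta-t)$ and $g_0(\theta+t)$, Plancherel's theorem in $(t,\theta)\in\mathbb T^2$ bounds the product in $L^2_tH^k$ by $\|f_0\|_{H^k}\|g_0\|+\|f_0\|\|g_0\|_{H^k}$. The general case follows from Duhamel's formula and the Minkowski and Cauchy–Schwarz inequalities.

A *block* is an interval $I=[t_I,t']$ with $t'\le2t_I$. For an interval $J\subset(0,T]$, define
$$\|f\|_{J,\pm}=\sup_{t\in J}|f(t)|_t+\sup_{\substack{I\subset J\ \text{block}\\ \lambda t_I\ge4}}\int_I\frac{\|L_\pm f_\lambda\|}{c_\lambda m(t_I\lambda)}\frac{dt}t,\qquad \|F\|_*=\sup_\lambda\int_J\frac{\|F_\lambda\|}{c_\lambda m(t\lambda)}\frac{dt}t.$$
We call the second summand of $\|f\|_{J,\pm}$ the *block term*. For pairs, we set $\|(U,V)\|_J=\sum_\pm\|U\pm V\|_{J,\pm}$.

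**Lemma 2.3.** *We have*
$$\|\Delta_\lambda(fg)\|\lesssim t^\kappa c_\lambda m(z)\,|f|_t|g|_t\qquad\text{for }z\le4,\tag{2.2}$$
$$\|fg\|_*\lesssim T^\kappa\|f\|_{J,+}\|g\|_{J,-}.\tag{2.3}$$

*Proof.* Normalize the norms of $f$ and $g$ to $1$. Note that $c_\mu m(t\mu)$ decreases geometrically in $\mu$.

In (2.2), the factor at frequency $\lesssim\lambda$ has $L^\infty$ norm $\lesssim\sum_\nu\nu^{-10\kappa}(t\nu)^\kappa\lesssim t^\kappa$. The interactions of two frequencies $\gtrsim\lambda$ contribute $\lambda^{1/2}c_\lambda^2m(z)^2\lesssim t^\kappa c_\lambda m(z)$.

For (2.3), consider a block with $t_I=t$ and frequencies $\nu\le\mu$. Then
$$\int_I\big(\|f_\mu g_\nu\|+\|f_\nu g_\mu\|\big)\frac{dt'}{t'}\lesssim c_\mu m(t\mu)\cdot\nu^{1/2}c_\nu\min(1,t\nu)^\kappa.$$
This follows from Bernstein's inequality if $t\nu<4$, and from (2.1) with $k=0$ otherwise. Summing over $\nu$ and over $\mu\ge\lambda/8$ gives $t^\kappa c_\lambda m(t\lambda)$. It remains to sum over dyadic blocks. ∎

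### 2.2 Bounds for weights of variable order

In this subsection $\|w\|_c\le K$ and $\delta\le w\le1-\delta$, and constants depend on $K$.

Since $w$ is Hölder continuous, $\lambda^{|w(\theta)-w(\theta')|}\lesssim1+\lambda|\theta-\theta'|$. By Schur's test, for $\psi\in C_c^\infty$ and $\mu\ge\lambda/2$,
$$\|\lambda^{\pm w}\psi(D/\mu)f\|\lesssim_\psi\|\lambda^{\pm w}f\|.\tag{2.4}$$
In particular, $\|q\|_{c,-w}\sim\|q_\theta\|_{c,1-w}+|\int q|$.

**Lemma 2.4.** *Suppose that for all $\lambda$ and all $t\in(0,T]$,*
$$\|h_\lambda(t)-w_\lambda\log_+(1/z)\|\le Kc_\lambda.\tag{2.5}$$
*Then $|h-w\tau|\lesssim1$. Moreover, for $t'\le t$ and $z\le1$,*
$$\|e^{h(t')-h(t)}\|_c\lesssim(t/t')^{1-2\kappa},\tag{2.6}$$
$$\|\lambda^{-w}\Delta_\lambda(e^hU)\|\lesssim z^{-1+2\kappa}c_\lambda|U|_t,\tag{2.7}$$
$$\|\Delta_\lambda(e^{-h}f)\|\lesssim z^\kappa c_\lambda\|f\|_{c,w}.\tag{2.8}$$

*Proof.* We have $|\tau-\log_+(1/z)|\le\log\lambda$, so Bernstein's inequality gives $|h-w\tau|\lesssim1$. By (2.5), $\|h\|_c\lesssim1+\tau$ and $\|h(t')-h(t)\|_c\lesssim1+\log(t/t')$. Lemma 2.2 now gives (2.6), and also $\|e^h\|_c\lesssim t^{-1+2\kappa}$.

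Choose finitely many smooth $\zeta_j$ with $\sum\zeta_j^2=1$, and constants $w_j\in[\delta,1-\delta]$, such that $w_j\le w\le w_j+\kappa/4$ on $\operatorname{supp}\zeta_j$. The choice of the $\zeta_j$ depends only on $K$ and the parameters. By Lemma 2.2,
$$\|\zeta_je^h\|_c\lesssim t^{-w_j-\kappa/2},\qquad \|\zeta_je^{-h}\|_c\lesssim t^{w_j-\kappa/4}.$$

For (2.7), let $|U|_t=1$ and write
$$\zeta_j\Delta_\lambda(e^hU)=\zeta_je^hU_\lambda+\big\{[\Delta_\lambda,\zeta_je^h]U-[\Delta_\lambda,\zeta_j](e^hU)\big\}.$$
The first term is acceptable because $\lambda^{-w}e^h\lesssim z^{-w}$. The term in braces is supported in $\operatorname{supp}\zeta_j$, where $\lambda^{-w}\le\lambda^{-w_j}$. By Lemma 2.1, it contributes
$$\lesssim c_\lambda\big(\lambda^{-w_j-\kappa}t^{-w_j-\kappa/2}+\lambda^{-1}t^{-1+2\kappa}\big)\lesssim c_\lambda z^{-1+2\kappa}.$$

For (2.8), let $\|f\|_{c,w}=1$, so that $\|f_\lambda\|\le c_\lambda\lambda^{1-\delta}$. Lemma 2.1 gives $\Delta_\lambda(\zeta_jf)=\zeta_jf_\lambda+O_{L^2}(c_\lambda)$. Hence $\|\Delta_\lambda(\zeta_jf)\|\lesssim c_\lambda\lambda^{w_j+\kappa/4}$. Applying Lemma 2.1 to each term of $e^{-h}f=\sum_j(\zeta_je^{-h})(\zeta_jf)$, we get
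$$\|\Delta_\lambda(e^{-h}f)\|\lesssim\|e^{-h}f_\lambda\|+t^\delta c_\lambda+\sum_jz^{w_j-\kappa/4}c_\lambda.$$
Since $\|e^{-h}f_\lambda\|\lesssim\|z^w\lambda^{-w}f_\lambda\|\le z^\delta c_\lambda$, this proves (2.8). ∎

The next lemma shows how the renormalization produces (2.5).

**Lemma 2.5.** *Let $T<1$. Suppose that $p-w\tau\to\varphi$ as $t\to0$, where $w$ is now any function, and that*
$$\|w\|_c+\|\varphi+(\log\langle D\rangle)w\|_c+\sup_{(0,T]}\big(|p_\tau-w|_t+|tp_\theta|_t\big)\le K_0.$$
*Then $p$ satisfies (2.5) with a constant $\lesssim K_0$.*

*Proof.* For $z\le1$, integrating $p_\tau-w$ from $t=0$ gives
$$\|p_\lambda-w_\lambda\tau-\varphi_\lambda\|\lesssim c_\lambda z^\kappa\sup|p_\tau-w|_t.\tag{2.9}$$
Moreover, $w_\lambda\tau+\varphi_\lambda=w_\lambda\log(1/z)+O_{L^2}(K_0c_\lambda)$. For $z\ge1$ we have $\lambda\ge2$, and we use $\|p_\lambda\|\le2z^{-1}\|t\partial_\theta p_\lambda\|$. ∎

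If $(P,v)$ satisfies (2.5), then so does $(\tilde P,1-v)$, where $\tilde P=\tau-P$.

## 3 The First Order System

### 3.1 The Cauchy problem

In terms of $X$, the system (1.1) reads
$$\begin{aligned}A_\tau&=tB_\theta+C^2-E^2,& B_\tau&=tA_\theta-B,\\ C_\tau&=tE_\theta-AC+BE,& E_\tau&=tC_\theta-(1-A)E-BC.\end{aligned}\tag{3.1}$$
With $A_\pm=A\pm B$ and $C_\pm=C\pm E$, this becomes
$$L_\pm A_\pm=\mp B+C_+C_-,\qquad L_\pm C_\pm=\mp E-A_\pm C_\mp.$$
The last two equations of (3.1) are conservation laws for $e^PC=e^{2P}Q_\tau$ and $e^{\tilde P}E=Q_\theta$:
$$\partial_\tau(e^PC)=t\partial_\theta(e^PE),\qquad \partial_\tau(e^{\tilde P}E)=t\partial_\theta(e^{\tilde P}C).\tag{3.2}$$

**Proposition 3.1.** *Let $k\ge0$. Data $X(t_0)\in H^k$ determine a unique solution of (3.1) on $(0,1]$ with finite norms $\|A_\pm\|_{k,\pm}$ and $\|C_\pm\|_{k,\pm}$ on compact intervals. In these norms, the solution map is continuous and is bounded on bounded sets. Consequently, (1.1) is well posed on $(0,1]$ in $\mathcal D^s$ for $s\ge1$, with propagation speed one.*

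*Proof.* By (2.1) with $k=0$, Picard iteration converges on a time interval whose length depends only on $\|X(t_0)\|$ and on a lower bound for $t$. Since (2.1) is linear in the $H^k$ norms, $H^k$ bounds for solutions and their differences propagate on the same intervals. The identity $\partial_\tau\|X\|^2=-2\|B\|^2-2\|E\|^2$ allows us to iterate in both time directions.

We recover $P$ and $Q$ from $P_\tau=A$ and $Q_\tau=e^{-P}C$. The relations $B=tP_\theta$ and $E=te^PQ_\theta$ propagate by (3.1) and (3.2). These identities and finite speed of propagation are classical for smooth solutions, and they pass to the limit. ∎

Split $A=a+\alpha$ with $a=S_{1/t}A$, and define
$$|X|_t=\|a\|_c+|\alpha|_t+|B|_t+|C|_t+|E|_t,\qquad N_J=\sup_J\|a\|_c+\|(\alpha,B)\|_J+\|(C,E)\|_J.$$
Note that $\alpha_\lambda=0$ for $z\le\frac12$ and $a_\lambda=0$ for $z\ge4$. If $J\subset(0,T]$ and $N_J\le N$, then
$$\|C_+C_-\|_*+\sum_\pm\|(\alpha\pm B)C_\mp\|_*\lesssim N^2T^\kappa,\qquad \|a_\tau\|_\infty+\|ta_\theta\|_\infty\lesssim_Nt^\kappa.\tag{3.3}$$
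The first bound is (2.3). The second follows from Bernstein's inequality, (2.2), and
$$a_\tau=(\partial_\tau S_{1/t})A+tS_{1/t}B_\theta+S_{1/t}(C^2-E^2),$$
since $\partial_\tau S_{1/t}$ localizes to frequencies $\sim1/t$.

### 3.2 High frequency regime estimates

Consider the linear system
$$U_\tau=tV_\theta-bU+F,\qquad V_\tau=tU_\theta-(1-b)V+G.\tag{3.4}$$
The pair $(A,B)$ solves it with $b=0$, $F=C_+C_-$ and $G=0$. The pair $(C,E)$ solves it with $b=a$ and $F\pm G=-(\alpha\pm B)C_\mp$.

**Proposition 3.2.** *Let $T<z_1\le1$ and $J\subset(0,T]$. Suppose $0\le b\le1$ and $|b_\tau|+|tb_\theta|\le1$ on $J$. Set*
$$R=\|F\|_*+\|G\|_*+T^\kappa\sup_J\|b\|_c\,\sup_J\big(|U|_t+|V|_t\big),$$
*where the last term is omitted if $b=0$. For all $t,t_1\in J$ with $t,t_1\ge z_1/\lambda$,*
$$\frac{\|(U,V)_\lambda(t)\|}{c_\lambda m(t\lambda)}\lesssim_{z_1}\frac{\|(U,V)_\lambda(t_1)\|}{c_\lambda m(t_1\lambda)}+R.\tag{3.5}$$
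*The block terms of $U\pm V$ are bounded by a multiple of $R+\sup_{z\ge4}\|(U,V)_\lambda\|/(c_\lambda m(z))$.*

*Proof.* Here $\lambda\ge2$. The pair $(U_\lambda,V_\lambda)$ solves (3.4) with sources
$$F'=F_\lambda-[\Delta_\lambda,b]U,\qquad G'=G_\lambda+[\Delta_\lambda,b]V.$$
Since $\lambda^{-\kappa}\le(t/z_1)^\kappa$, Lemma 2.1 gives
$$\int_{J\cap\{z\ge z_1\}}\frac{\|(F',G')\|}{c_\lambda m(z)}\frac{dt}t\lesssim_{z_1}R.$$
This already gives the bound on the block terms.

Let $\beta=1-2b$ and $f=t^{-1/2}\|(F',G')\|$, and define
$$\mathcal E=t^{-1}\|(U,V)_\lambda\|^2,\qquad \mathcal K=t^{-2}\int\beta\,U_\lambda\,\partial_\theta^{-1}V_\lambda\,d\theta.$$
Then $|\mathcal K|\lesssim z^{-1}\mathcal E$. Integration by parts gives
$$\mathcal E_\tau=t^{-1}\int\beta(U_\lambda^2-V_\lambda^2)+O(f\mathcal E^{1/2}),$$
$$\mathcal K_\tau=t^{-1}\int\beta(U_\lambda^2-V_\lambda^2)+z^{-1}O(\mathcal E+f\mathcal E^{1/2}).$$
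In the second identity we used the bounds on $b_\tau$ and $tb_\theta$, and the fact that $\partial_\tau V_\lambda-t\partial_\theta U_\lambda$ has frequency $\sim\lambda$.

For $z\ge z_0$, with $z_0$ a large absolute constant, $\mathcal E-\mathcal K\sim\mathcal E$. The factor $z^{-1}$ is integrable in $\tau$ there, so Gronwall's inequality applies in either time direction. The range $z_1\le z\le z_0$ has bounded length in $\tau$, and there the first identity suffices. Since $m(z)\sim_{z_1}z^{1/2}$, we obtain (3.5). ∎

## 4 Estimates Towards the Singularity

We write $t_\lambda=\min(T,1/\lambda)$.

### 4.1 The main estimate

**Proposition 4.1.** *For each $K\ge1$ there are $K'$ and $T_0>0$ with the following property. If $T\le T_0$, $|X(T)|_T\le K$ and $2\delta\le a(T)\le1-2\delta$, then $N_{(0,T]}\le K'$ and $\delta\le a\le1-\delta$ on $(0,T]$.*

*Proof.* Replacing $X(T)$ by $S_nX(T)$ and using Proposition 3.1, we may assume that $X$ is smooth. Then $N_J$ is continuous in $t_*$, where $J=[t_*,T]$. It suffices to improve $N_J\le2K'$ to $N_J\le K'$.

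We choose $T_0$ last, so small that every term $\lesssim_{K'}T^\kappa$ is as small as needed. The implicit constants below do not depend on $K'$. By (3.3), we have $\delta\le a\le1-\delta$, Proposition 3.2 applies with $b=a$, and $R\le1$ for both pairs.

*High frequency regime.* Estimate (3.5), with $z_1=1$ and $t_1=T$, gives $\|X_\lambda\|\lesssim Kc_\lambda z^{1/2}$ for $z\ge1$.

*Low frequency regime for $(A,B)$.* For $t\le t_\lambda$ we have
$$\partial_\tau\|(A,B)_\lambda\|^2\le2\|A_\lambda\|\,\|\Delta_\lambda(C_+C_-)\|,$$
so $\|A_\lambda\|\lesssim Kc_\lambda$. The equation $\partial_\tau(B/t)=A_\theta$ then gives
$$\|B_\lambda(t)\|\lesssim(t/t_\lambda)\|B_\lambda(t_\lambda)\|+Kc_\lambda z\log(1/z)\lesssim Kc_\lambda z^\kappa.$$
Thus $\|a\|_c+|\alpha|_t+|B|_t\lesssim K$.

*Low frequency regime for $(C,E)$.* Let $Y=\sup_J(|C|_t+|E|_t)$. In the $L^2$ energy identity for the projection of (3.4), the terms $t\partial_\theta$ cancel, and $a$ and $1-a$ provide damping at rate at least $\delta$. Hence, for $t\le t_\lambda$,
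$$\|(C,E)_\lambda(t)\|\le(t/t_\lambda)^\delta\|(C,E)_\lambda(t_\lambda)\|+\int_t^{t_\lambda}(t/t')^\delta\|(F',G')\|\frac{dt'}{t'}.$$
By Lemma 2.1, (3.3) and $\delta>\kappa$,
$$\|(C,E)_\lambda(t)\|\lesssim c_\lambda z^\kappa\big(K+\lambda^{-\kappa}KY\big).\tag{4.1}$$

To handle small $\lambda$, let $\lambda_0\le1/T$ be dyadic. We repeat the argument with $S_{\lambda_0}$ in place of $\Delta_\lambda$, starting at time $T$. Since $[S_{\lambda_0},a]=-\sum_{\mu>\lambda_0}[\Delta_\mu,a]$, we get
$$\|S_{\lambda_0}(C,E)(t)\|\lesssim Kt^\kappa+\lambda_0^{-\kappa}KY\,c_{\lambda_0}(t\lambda_0)^\kappa.\tag{4.2}$$
For $\lambda<\lambda_0$ we have $\|f_\lambda\|\le\|S_{\lambda_0}f\|$ and $c_\lambda\lambda^\kappa\ge c_{\lambda_0}\lambda_0^\kappa\ge\lambda_0^{-\Sigma}$. Using (4.2) for these $\lambda$ and (4.1) for the others, we find
$$Y\lesssim\lambda_0^\Sigma K+\lambda_0^{-\kappa}KY.$$
Fix $\lambda_0=\lambda_0(K)$ so large that the last term is absorbed. Proposition 3.2 then bounds the block terms. This gives $N_J\le K'$ for some $K'=K'(K)$. ∎

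### 4.2 Estimates for the asymptotic data

We put $\|\mathfrak a\|_c=\|v\|_c+\|\mathfrak p\|_c+\|q\|_{c,-v}+\|r\|_{c,v}$.

**Proposition 4.2.** *Let $T<1$ and $N_{(0,T]}+|\int P(T)|+|\int Q(T)|\le K$. Then $a$ converges uniformly to a function $v$. If $\delta\le v\le1-\delta$, then the solution has low velocity, the limits (1.2) are attained in $H^{-1}$ with error $O(t^\kappa)$, and*
$$\|\mathfrak a\|_c+\sup_{(0,T]}|A-v|_t\lesssim1.$$
*All constants depend only on $K$, $T$ and the parameters.*

*Proof.* Uniform convergence of $a$ follows from (3.3). Integrating the equation for $A$, we get $\|A_\lambda-v_\lambda\|\lesssim c_\lambda z^\kappa$ for $t\le t_\lambda$. At $t=t_\lambda$ this gives $\|v\|_c\lesssim1$, and then $|A-v|_t\lesssim1$. So Definition 1.1 holds with the exponents $\rho-2\kappa$ and $\kappa$. In addition $\|A-v\|\lesssim t^\kappa$, so $\phi$ exists.

We have $\|P_\lambda(t_\lambda)\|\lesssim c_\lambda$, by the bounds on $B$ and on the mean of $P$. Estimate (2.9) at $t=t_\lambda$ then gives $\|\mathfrak p\|_c\lesssim1$. By Lemma 2.5, we may apply Lemma 2.4 to $(P,v)$ and to $(\tilde P,1-v)$.

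In particular $\|Q_\tau\|+\|te^PE\|\lesssim t^\delta$. By (3.2), the limits $q$ and $r$ exist, and
$$r_\lambda=\Delta_\lambda(e^PC)(t_\lambda)+\int_0^{t_\lambda}t\,\partial_\theta\Delta_\lambda(e^PE)\frac{dt}t.$$
Estimates (2.4) and (2.7) give
$$\|\lambda^{-v}r_\lambda\|\lesssim c_\lambda+c_\lambda\int_0^{t_\lambda}z^{2\kappa}\frac{dt}t\lesssim c_\lambda.$$
The second conservation law gives $\|q_\theta\|_{c,1-v}\lesssim1$ in the same way, and the mean of $q$ is bounded. ∎

## 5 Estimates From the Singularity

In this section $J=(0,T]$.

### 5.1 Estimates for $P$

**Proposition 5.1.** *Let $T$ be small in terms of the parameters. Suppose $p_{\tau\tau}-t^2p_{\theta\theta}=F$, $p-w\tau\to\varphi$, and $\sup_J|p_\tau-w|_t<\infty$. Set*
$$K=\|w\|_c+\|\varphi+(\log\langle D\rangle)w\|_c+\|F\|_*.$$
*Then $\sup_J(|p_\tau-w|_t+|tp_\theta|_t)\lesssim K$, and the block terms of $p_\tau\pm tp_\theta$ are $\lesssim K$.*

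*Proof.* Fix $\lambda$, and let $y$ be the supremum of $\|(p_\tau-w)_\lambda\|/(c_\lambda z^\kappa)$ over $z\le z_1$. As in Lemma 2.5, in this range
$$\|p_\lambda\|\lesssim c_\lambda\big(K(1+|\log z|)+z^\kappa y\big).$$
Integrating the equation from $t=0$ gives $y\lesssim K+z_1^2y$. We fix $z_1$ small, so that $y\lesssim K$. Then also $\|t\partial_\theta p_\lambda\|\lesssim Kc_\lambda z^\kappa$ for $z\le z_1$.

For $z\ge z_1$, apply Proposition 3.2 to $(p_\tau,tp_\theta)$ with $b=0$ and $t_1=z_1/\lambda$. ∎

### 5.2 Estimates for $Q$

For $h=P$ or $h=\tilde P$, define
$$\mathcal V_hV(t)=e^{-h(t)}\int_0^t\partial_\theta(e^hV)(t')\,dt'.$$
For a solution as in Proposition 4.2, integrating (3.2) in $H^{-1}$ gives
$$C=e^{-P}r-\mathcal V_PE,\qquad E=e^{-\tilde P}q_\theta-\mathcal V_{\tilde P}C.\tag{5.1}$$

In this subsection we assume that $\delta\le v\le1-\delta$, that $b=a$ satisfies the hypotheses of Proposition 3.2, and that
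$$\|v\|_c+\|\mathfrak p\|_c+\sup_J\big(\|a\|_c+|A-v|_t\big)+\|(\alpha,B)\|_J\le K.\tag{5.2}$$
Constants depend on $K$. By Lemma 2.5, we may use Lemma 2.4.

**Lemma 5.1.** *For $z\le1$,*
$$\frac{\|\Delta_\lambda\mathcal V_hV(t)\|}{c_\lambda z^\kappa}\lesssim z\sup_{t'\le t}\frac{\|V_\lambda(t')\|}{c_\lambda(t'\lambda)^\kappa}+t^\kappa\sup_{t'\le t}|V|_{t'}.\tag{5.3}$$

*Proof.* Put $g=e^{h(t')-h(t)}$. Since $h_\theta=\pm B/t$,
$$\mathcal V_hV(t)=\int_0^t\frac{t'}t\Big(t\,\partial_\theta\big(gV(t')\big)\pm B(t)\,gV(t')\Big)\frac{dt'}{t'}.$$
By (2.6), $(t'/t)\|g\|_c\lesssim(t'/t)^{2\kappa}$, which is integrable against $dt'/t'$.

For the first term, Lemma 2.1 gives
$$\|t\partial_\theta\Delta_\lambda(gV)\|\lesssim z\|g\|_c\big(\|V_\lambda\|+\lambda^{-\kappa}c_\lambda z^\kappa|V|_{t'}\big),$$
and we have $z\lambda^{-\kappa}\le t^\kappa$. For the second term, we use (2.2) together with $|gV|_t\le|gV|_{t'}\lesssim\|g\|_c|V|_{t'}$. ∎

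**Proposition 5.2.** *Suppose that $\|(U,V)\|_J<\infty$, and that for both choices of sign*
$$L_\pm(U\pm V)=\mp V-A_\pm(U\mp V)+F_\pm,\qquad \|F_\pm\|_*\le\Gamma.$$
*Suppose also that $U=U^0-\mathcal V_PV$ and $V=V^0-\mathcal V_{\tilde P}U$, where $\|(U^0,V^0)_\lambda\|\le\Gamma c_\lambda z^\kappa$ for $z\le1$. If $T$ is small in terms of $K$, then $\|(U,V)\|_J\lesssim\Gamma$.*

*Proof.* Let $Y=\|(U,V)\|_J$. Fix $\lambda$, and let $y$ be the supremum of $\|(U,V)_\lambda\|/(c_\lambda z^\kappa)$ over $z\le z_1$. By (5.3),
$$y\lesssim\Gamma+z_1y+T^\kappa Y.$$
Fix $z_1=z_1(K)$ so that $y\lesssim\Gamma+T^\kappa Y$, and take $T<z_1$.

The pair $(U,V)$ solves (3.4) with $b=a$ and $F\pm G=F_\pm-(\alpha\pm B)(U\mp V)$. By (2.3), $R\lesssim\Gamma+T^\kappa Y$. Proposition 3.2 with $t_1=z_1/\lambda$ now gives $Y\lesssim\Gamma+T^\kappa Y$, and we absorb the last term. ∎

### 5.3 The a priori bound and uniqueness

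**Proposition 5.3.** *For each $K\ge1$ there are $K'$ and $T_0>0$ with the following property. If a solution has a smooth expansion on $\mathbb T$, with $\delta\le v\le1-\delta$ and $\|\mathfrak a\|_c\le K$, then*
$$N_{(0,T_0]}+\Big|\int P(T_0)\Big|+\Big|\int Q(T_0)\Big|\le K'.$$

*Proof.* By the expansion, $B$, $C$, $E$, and hence $A-v$, are $O(t^\kappa)$ in every $C^k$. So $N_{(0,T]}$ is finite and continuous in $T$.

Suppose $N_{(0,T]}\le N$, with $T$ small in terms of $K$ and $N$. By (3.3), we have $\|C_+C_-\|_*\le1$, and $a$ satisfies the hypotheses of Proposition 3.2. Proposition 5.1, applied to $P$, gives (5.2) with a constant $\lesssim K$. We then apply Proposition 5.2 to $(C,E)$, using (5.1) and (2.8), with $F_\pm=0$ and $\Gamma\lesssim_K1$. This gives $N_{(0,T]}\le K_1$, where $K_1$ depends on $K$ but not on $N$.

Taking $N=N_{(0,1/2]}$ shows that $N_{(0,T]}\le K_1$ for small $T$. Taking $N=2K_1$ and using continuity extends this bound to $T=T_0(K)$. The two means are bounded by (2.5) and by $\|Q_\tau\|\lesssim_Kt^\delta$. ∎

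**Proposition 5.4.** *Two solutions that satisfy the hypotheses of Proposition 4.2 and have the same asymptotic data are equal.*

*Proof.* Let $p=P-P'$, $(U,V)=(C-C',E-E')$ and $Y=\|(U,V)\|_J$. Constants may depend on the two solutions, but they stay bounded as we decrease $T$.

The function $p$ satisfies the hypotheses of Proposition 5.1 with $w=\varphi=0$ and $F=C_+C_--C'_+C'_-$. By (2.3) and Lemma 2.5,
$$\|(p_\tau,tp_\theta)\|_J+\sup_J\|p\|_c\lesssim T^\kappa Y.\tag{5.4}$$

Subtracting the equations, we see that $(U,V)$ satisfies the first hypothesis of Proposition 5.2 with $F_\pm=-(p_\tau\pm tp_\theta)C'_\mp$. Since $r=r'$ and $q=q'$, the conservation laws (3.2) give the second hypothesis with
$$U^0=(e^{-p}-1)C'-\mathcal V_P\big((1-e^{-p})E'\big),\qquad V^0=(e^{p}-1)E'-\mathcal V_{\tilde P}\big((1-e^{p})C'\big).$$
The algebra property gives $\|e^{\pm p}-1\|_c\lesssim\|p\|_c$. By (5.4), (2.3), (5.3) and Lemma 2.1, we may take $\Gamma\lesssim T^\kappa Y$.

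Therefore $Y\lesssim T^\kappa Y$, and $Y=0$ for small $T$. Then $P=P'$ by (5.4), and $Q=Q'$ because $Q_\tau=Q'_\tau$ and $q=q'$. ∎

## 6 The Proofs of the Main Theorems

### 6.1 The proof of Theorem 1.1

We take $\Sigma=\sigma+1$ and $\rho<\sigma$. An envelope is *summable* if $(\lambda^\sigma c_\lambda)\in\ell^2$.

Given a nonnegative $d\in\ell^2$ with $d_1\ge1$, set
$$\tilde d_\lambda=\sum_\mu d_\mu\min(\lambda/\mu,\mu/\lambda)^\eta,\qquad \eta=\min(1,\sigma-\rho).$$
Then $d\le\tilde d$ and $\|\tilde d\|_{\ell^2}\lesssim\|d\|_{\ell^2}$, and
$$c_\lambda=\min(\lambda^{-\rho},\lambda^{-\sigma}\tilde d_\lambda)\tag{6.1}$$
is a summable envelope. Every convergent sequence in $\ell^2$ has a subsequence dominated by a single element of $\ell^2$.

**Openness and regularity.** Consider a solution with data in $\mathcal U^s$. Decrease $\rho$ in Definition 1.1 so that $\rho<\sigma$. Choose $\delta$ with $4\delta\le v\le1-4\delta$, and take $\kappa\le\gamma$. For the envelope $\lambda^{-\rho}$, we have $|X(t)|_t\le K$ for all small $t$, with some $K\ge1$. Also $a\to v$ uniformly.

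Fix $T$ so small that $3\delta\le a(T)\le1-3\delta$ and Proposition 4.1 applies with the constant $10(K+1)$. By Proposition 3.1, all nearby data in $\mathcal D^s$ satisfy $|X(T)|_T\le K+1$ and $2\delta\le a(T)\le1-2\delta$. Propositions 4.1 and 4.2 show that they have low velocity and that the limits (1.2) exist. This proves part 1.

For any such data, use (6.1) with $d_\lambda\ge\lambda^\sigma\|X_\lambda(T)\|/m(T\lambda)$. The right side lies in $\ell^2$ because $X(T)\in H^{s-1}$. For the new envelope we have $|X(T)|_T\le10(K+1)$. Since $T_0$ does not depend on the envelope, Propositions 4.1 and 4.2 apply again and give $\|\mathfrak a\|_c<\infty$. Hence $\mathfrak a\in\mathcal A^s$.

**Continuity of $\mathcal S$.** Let a sequence of data converge in $\mathcal U^s$. Along a subsequence we may use a single $d$, so $\|\mathfrak a_n\|_c$ is bounded for one summable envelope. The uniform rate in Proposition 4.2 and continuous dependence at positive times give $\mathfrak a_n\to\mathfrak a$ in $H^{-1}$. So each dyadic piece converges, and $v_n\to v$ uniformly. Dominated convergence in $\lambda$ gives convergence in $\mathcal A^s$. Since this applies to every subsequence, $\mathcal S$ is continuous.

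**Injectivity.** Two low velocity solutions satisfy the hypotheses of Proposition 4.2 for common parameters and the envelope $\lambda^{-\rho}$. We conclude by Proposition 5.4.

**Surjectivity.** Let $\mathfrak a\in\mathcal A^s$, and choose $\delta$ with $2\delta\le v\le1-2\delta$. By (6.1), there is a summable envelope for which $\|\mathfrak a\|_c$ and $\|\lambda^\sigma c_\lambda\|_{\ell^2}$ are bounded in terms of the norm of $\mathfrak a$ in $\mathcal A^s$.

Let $\mathfrak a_n=S_n\mathfrak a$. Only frequencies $\lambda<4n$ occur in $\mathfrak a_n$, and $\|v_n-v\|_\infty\lesssim n^{-\kappa}$. Thus $\lambda^{|v_n-v|}\lesssim1$ for these $\lambda$, and (2.4) shows that $\|\mathfrak a_n\|_c$ is bounded. For large $n$, (A) provides a smooth solution with asymptotic data $\mathfrak a_n$. Proposition 5.3 applies to these solutions with fixed $K'$ and $T_0$.

In particular $\|\Delta_\lambda X_n(T_0)\|\lesssim\lambda^{1/2}c_\lambda$, so $X_n(T_0)$ is precompact in $H^{s-1}$. The means of $P_n(T_0)$ and $Q_n(T_0)$ are bounded. Hence the Cauchy data at $T_0$, and therefore those at $t=1$, converge in $\mathcal D^s$ along a subsequence. The limit inherits the bound of Proposition 5.3. By Proposition 4.2 and its uniform rate, the limit has low velocity and asymptotic data $\mathfrak a$. The argument also gives the stated bound on $\mathcal S^{-1}$.

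**Continuity of $\mathcal S^{-1}$.** Let $\mathfrak a_n\to\mathfrak a$ in $\mathcal A^s$. Along a subsequence, $\|\mathfrak a_n\|_c$ is bounded for one summable envelope. By the previous step and injectivity, the corresponding solutions obey the bound of Proposition 5.3 uniformly. So their data are precompact in $\mathcal D^s$. Every limit point has low velocity and asymptotic data $\mathfrak a$, and therefore equals $\mathcal S^{-1}\mathfrak a$. This proves part 2.

**The constraint.** For a solution with a smooth expansion, part 3 follows by letting $t\to0$ in $\mathcal J$, since $\int vv_\theta=0$. In general we use the approximations $S_n\mathfrak a$. The terms of the two pairings at frequency $\lambda$ are $\lesssim\lambda(1+\log\lambda)c_\lambda^2$, which is summable. So the pairings are well defined and converge. ∎

We record one consequence. A smooth solution of low velocity lies in $\mathcal U^s$ for all $s$, so its asymptotic data are smooth. By (A) and injectivity, it has a smooth expansion on $\mathbb T$.

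### 6.2 The proof of Theorem 1.2

**Part 1.** Fix a solution in $\mathcal G$ and a point $\theta_0$. Let $(P^1,Q^1)$ be the transform of the solution that has a smooth expansion on a closed interval $I'$ around $\theta_0$. Take a cutoff $0\le\zeta\le1$ supported in the interior of $I'$, with $\zeta=1$ for $|\theta-\theta_0|\le2\ell$. With $v_0=\min_{I'}v$, set
$$\hat P=\zeta P^1+(1-\zeta)v_0\tau,\qquad \hat Q=\zeta Q^1.$$

The limit $\hat v$ of $\hat P_\tau$ takes values in $(0,1)$, and $\hat v\le v$ on $I'$. Hence, for suitable parameters, the associated $\hat B,\hat C,\hat E$ are $O(t^\kappa)$ in every $C^k$, while $\hat A\to\hat v$ in every $C^k$. For a small fixed $T<\ell$, Propositions 4.1 and 4.2 show that the Cauchy data of $(\hat P,\hat Q)$ at time $T$ launch a low velocity solution.

Now perturb the original data in $\mathcal D^s$. We evolve to time $T$, apply the same transformation, and cut off in the same way. If GE is used, we keep the value of $Q_1(T,\theta_0)$ fixed. All these operations are continuous in $H^s\times H^{s-1}$. Since $\mathcal U^s$ is open, small perturbations again launch low velocity solutions. By finite speed of propagation, these agree with the transformed solutions on $(0,T]\times\{|\theta-\theta_0|\le\ell\}$.

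Covering $\mathbb T$ by finitely many such intervals gives a neighborhood of the original data with the required property. Let $\mathcal G^s$ be the union of these neighborhoods. It is dense by (C).

For the constrained statement, it remains to note that smooth data are dense in $\{\mathcal J=0\}$. If $(P_\theta,Q_\theta)\ne0$, we mollify and restore $\mathcal J=0$ by a small smooth change of $(P_\tau,Q_\tau)$. Otherwise, mollification preserves $\mathcal J=0$.

**Part 2, $s\ge2$.** In the construction above, if $\theta_0$ is a spike, choose $I'$ so that $q_\theta\neq0$ on $I'$. Since $\sigma+\min v>\frac32$, Theorem 1.1 shows that the function $q$ of the cut-off solution depends continuously on the data in $C^1$. So small smooth perturbations have smooth expansions after the transformation, and near a spike their $q$ has only nondegenerate zeros.

These zeros are nondegenerate spikes. At the other nearby points, $q\neq0$, and the formulas for Inv and GE give $\lim P_\tau=v$ or $\lim P_\tau=1-v$. There we apply (B). Hence the perturbed solutions belong to $\mathcal G$.

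**Part 2, $s<2$.** Choose a constant $v\in(0,2-s)$, and take $\phi=r=0$ and $q=\sin\theta$. The inversion of the corresponding solution lies in $\mathcal G$ and has $\mathcal J=0$.

Let $q_n=(1-\chi(n\theta))\sin\theta$ for $|\theta|\le\pi$. Since $\sigma+v<\frac32$, we have $q_n\to q$ in $H^{\sigma+v}$. By Theorem 1.1, the corresponding smooth solutions converge in $\mathcal D^s$, and so do their inversions. All of them have $\mathcal J=0$.

The inverted solutions satisfy $\lim P_\tau=-v$ on the whole interval $|\theta|\le1/n$, where $q_n=0$. For a solution in $\mathcal G$, this limit is negative only at finitely many points. So these solutions do not belong to $\mathcal G$. ∎

## References

[B] J.-M. Bony, Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires, *Ann. Sci. École Norm. Sup.* 14 (1981).

[BL] F. Beyer and P. G. LeFloch, Second-order hyperbolic Fuchsian systems and applications, *Class. Quantum Grav.* 27 (2010).

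[C1] S. Cicortas, Scattering for the wave equation on de Sitter space in all even spatial dimensions, arXiv preprint (2023).

[C2] S. Cicortas, Systems of wave equations on asymptotically de Sitter vacuum spacetimes in all even spatial dimensions, arXiv preprint (2024).

[FGR] A. Franco-Grisales and H. Ringström, Complete asymptotics in the formation of quiescent big bang singularities, arXiv:2602.02373.

[FL] G. Fournodavlos and J. Luk, Asymptotically Kasner-like singularities, *Amer. J. Math.* 145 (2023).

[FRS] G. Fournodavlos, I. Rodnianski and J. Speck, Stable big bang formation for Einstein's equations: the complete sub-critical regime, *J. Amer. Math. Soc.* 36 (2023).

[KR] S. Kichenassamy and A. D. Rendall, Analytic description of singularities in Gowdy spacetimes, *Class. Quantum Grav.* 15 (1998).

[KT] M. Keel and T. Tao, Local and global well-posedness of wave maps on $\mathbb R^{1+1}$ for rough data, *Int. Math. Res. Not.* (1998).

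[L] W. Li, Scattering towards the singularity for the wave equation and the linearized Einstein–scalar field system in Kasner spacetimes, arXiv:2401.08437.

[M] Y. Meyer, Remarques sur un théorème de J.-M. Bony, *Rend. Circ. Mat. Palermo* Suppl. 1 (1981).

[R1] H. Ringström, Existence of an asymptotic velocity and implications for the asymptotic behavior in the direction of the singularity in $T^3$-Gowdy, *Comm. Pure Appl. Math.* 59 (2006).

[R2] H. Ringström, Strong cosmic censorship in $T^3$-Gowdy spacetimes, *Ann. of Math.* 170 (2009).

[Re] A. D. Rendall, Fuchsian analysis of singularities in Gowdy spacetimes beyond analyticity, *Class. Quantum Grav.* 17 (2000).

[RW] A. D. Rendall and M. Weaver, Manufacture of Gowdy spacetimes with spikes, *Class. Quantum Grav.* 18 (2001).

[T] T. Tao, Global regularity of wave maps II. Small energy in two dimensions, *Comm. Math. Phys.* 224 (2001).
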